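# Σ¹₂ filter-Laver measurability by pigeonhole and a zero–one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khomskii proved that, for an analytic filter $F$, all $\boldsymbol\Sigma^1_2$ sets are $\mathbb L_F$-measurable if and only if $\omega_1^{L[r]}<\omega_1$ for every real $r$. We give a short direct proof. The hard direction uses no forcing, absoluteness, rank functions, mad families or elementary submodels.

## 1. The theorem, earlier work, and what is new

Filters are on $\omega$, are proper, and contain the cofinite sets, as is implicit in [Kh].

For a filter $F$, an *$F$-tree with stem $s$* is a tree $T\subseteq\omega^{<\omega}$ containing $s$, all of whose nodes are comparable with $s$, such that $\{n:t^\frown n\in T\}\in F$ whenever $s\subseteq t\in T$. The $F$-trees, ordered by inclusion, form the partial order $\mathbb L_F$.

The branch sets $[T]$ are a base for a topology on $\omega^\omega$ (see §2). The terms *$F$-closed*, *$F$-meager*, and so on refer to this topology. A set $A$ is *$\mathbb L_F$-measurable* if every $F$-tree contains an $F$-tree $S$ such that $[S]\cap A$ or $[S]\setminus A$ is $F$-meager.

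> **Theorem** ([Kh, Theorem 5.7]). For every analytic filter $F$, the following are equivalent.
>
> (a) Every $\boldsymbol\Sigma^1_2$ subset of $\omega^\omega$ is $\mathbb L_F$-measurable.
>
> (b) $\omega_1^{L[r]}<\omega_1$ for every real $r$.

I take this to be the main theorem of [Kh]. The dichotomy mentioned in that paper's abstract is quoted from Miller and is not needed here.

**Earlier proofs.** Brendle and Löwe [BL] proved the theorem for Hechler forcing, using a lemma of Łabędzki and Repický [LR]. Khomskii extended their method to all analytic filters. His is the simplest earlier proof I know, although I could not search the later literature. It has two parts.

1. Ikegami's general characterization theorem [Ik] converts (a) into the statement that the $\mathbb L_F$-generic reals over each $L[r]$ are $F$-comeager. Applying it requires properness and absoluteness of the forcing, a complexity calculation for the ideal, and a description of generic reals by Borel codes.
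2. An $F$-meager set is shown to contain only countably many members of a certain family of nowhere dense sets. This uses ordinal ranks attached to dense sets, a maximal almost disjoint family modulo $F$, and a countable elementary submodel.

**What is new.** Both parts are replaced in the proof of (a)⇒(b).

1. In place of Ikegami's theorem, we apply a zero–one law (Lemma 2) to countably many explicit $\boldsymbol\Sigma^1_2$ sets.
2. In place of the rank analysis, we prove a pigeonhole lemma comparing the topologies of different filters (Lemma 1).

The argument also gives two refinements, stated in §6. No result of [Kh], [Ik], [BL] or [LR] is used.

**Borrowed ideas.** The sets $X_z$ in §4 are tail versions of the sets used in [LR] and [Kh]. Growing a tree from a property of nodes is the usual Laver technique. The zero–one law is the analogue of the classical one for category. Assigning to a point the first small set containing it is an old device, used for example in [Ra]. The direction (b)⇒(a) is Solovay's argument [So], included for completeness.

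## 2. Preliminaries

### The topology

The following hold for every filter $F$.

**(T1)** *Two $F$-trees share a branch if and only if each contains the stem of the other. Their intersection is then an $F$-tree.*

This holds because $F$ is closed under intersections. Hence the sets $[T]$ form a base, and two $F$-trees with the same stem always share a branch.

**(T2)** *No $[T]$ is $F$-meager.*

Given nowhere dense sets $N_k$, choose $F$-trees $T\supseteq T_0\supseteq T_1\supseteq\cdots$ with strictly increasing stems and $[T_k]\cap N_k=\varnothing$. The union of the stems lies in $[T]\setminus\bigcup_kN_k$.

**(T3)** *A set is $\mathbb L_F$-measurable if and only if it differs from an $F$-open set by an $F$-meager set.*

If $A$ is measurable, take a maximal disjoint family of basic sets in each of which $A$ is meager or comeager. The family is countable by (T1), and its union is open and dense. So $A$ differs by a meager set from the union of those members in which it is comeager. The converse is immediate.

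### Textbook facts

We use Gödel's analysis of the constructible reals [Je, Chapters 13 and 25].

**(G)** *The set $Z=2^\omega\cap L[r]$ has a wellorder $\prec$ of type $\omega_1^{L[r]}$ such that the following relation between $z$ and $(y_n)_{n<\omega}$ is $\Sigma^1_2(r)$:*
$$z\in Z\quad\text{and}\quad\{y_n:n<\omega\}=\{y\in Z:y\preceq z\}.\tag{1}$$

We also use the theorem of Jalali-Naini and Talagrand ([Ta]; see [BJ, §4.1]).

**(JT)** *If a filter $F\subseteq 2^\omega$ has the ordinary Baire property, in particular if it is analytic, then there is a finite-to-one map $h:\omega\to2^{<\omega}$ such that $h[b]$ is cofinite in $2^{<\omega}$ for every $b\in F$.*

Here is the usual proof. Since $F$ is invariant under finite changes, it is meager or comeager. It is disjoint from its image under complementation, so it is meager. Cover it by nowhere dense sets $N_0\subseteq N_1\subseteq\cdots$.

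Partition $\omega$ into consecutive finite intervals $I_k$, and choose $p_k\subseteq I_k$, so that $b\cap I_k=p_k$ implies $b\notin N_k$. To do this, treat the finitely many patterns below $\min I_k$ in turn, extending $I_k$ and $p_k$ each time. If some $b\in F$ missed infinitely many $I_k$, adding the corresponding $p_k$ to $b$ would give a member of $F$ outside every $N_k$. So we may let $h$ send $I_k$ to the $k$-th element of $2^{<\omega}$.

In §5 only, we also use the forcing theorem and the absoluteness of $\Sigma^1_1$ and $\Sigma^1_2$ statements between $V$ and inner models of ZFC containing their parameters [Je, Chapters 14 and 25].

## 3. Two lemmas

In this section $F$ is an arbitrary filter.

**Lemma 1.** *Let $F_z$, for $z\in2^\omega$, be filters such that $F_z\cap F_w=F$ whenever $z\ne w$. Then every $F$-meager set is $F_z$-meager for all but countably many $z$.*

*Proof.* It suffices to treat an $F$-closed, $F$-nowhere dense set $N$. Every $F$-tree is an $F_z$-tree, so $N$ is $F_z$-closed. Hence $N$ is $F_z$-nowhere dense unless $z$ lies in one of the sets
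$$B_s=\{z:\ [T]\subseteq N\text{ for some $F_z$-tree $T$ with stem }s\},\qquad s\in\omega^{<\omega}.$$
Call $s$ *large* if $B_s$ is uncountable. It suffices to show that no node is large.

Suppose $s$ is large, and let $U=\{n:s^\frown n\text{ is large}\}$. Pick distinct $z,w\in B_s$ outside the countable set $\bigcup_{n\notin U}B_{s^\frown n}$. Let $T$ witness $z\in B_s$. Whenever $s^\frown n\in T$, restricting $T$ to the nodes comparable with $s^\frown n$ shows that $z\in B_{s^\frown n}$, and so $n\in U$. Thus $U\in F_z$. Likewise $U\in F_w$, and therefore $U\in F$.

Starting from one large node, we can thus grow an $F$-tree in which all nodes from the stem upward are large. Shrink it to an $F$-tree $S$ with $[S]\cap N=\varnothing$. The stem of $S$ is large, so for some $z$ it is also the stem of an $F_z$-tree $T$ with $[T]\subseteq N$. But $S$ and $T$ are then $F_z$-trees with the same stem and no common branch, contradicting (T1). ∎

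Call $A\subseteq\omega^\omega$ a *tail set* if $x\in A\Leftrightarrow s^\frown x\in A$ for all $s\in\omega^{<\omega}$ and $x\in\omega^\omega$.

**Lemma 2.** *Of two disjoint $\mathbb L_F$-measurable tail sets, at least one is $F$-meager.*

*Proof.* By (T3), a nonmeager measurable tail set $A$ is comeager in some $[T]$. Let $s$ be the stem of $T$. The map $x\mapsto s^\frown x$ is an $F$-homeomorphism onto an $F$-open set, and the preimage of $A$ is $A$. So $A$ is comeager in $[T']$, where $T'=\{t:s^\frown t\in T\}$ has empty stem.

Any two $F$-trees with empty stem intersect in an $F$-tree. By (T2), any two nonmeager measurable tail sets therefore meet. ∎

## 4. Proof of (a)⇒(b)

Take $h$ from (JT). For $z\in2^\omega$, define
$$
\begin{aligned}
a_z&=\{j\in\omega: h(j)\text{ is an initial segment of }z\},\\
F_z&=\{b\subseteq\omega: b\cup a_z\in F\},\\
X_z&=\{x\in\omega^\omega: x(n)\in a_z\text{ for only finitely many }n\}.
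\end{aligned}
$$
By the choice of $h$, each $a_z$ meets every member of $F$ but is not itself in $F$. Also $a_z\cap a_w$ is finite for $z\neq w$. We record three consequences.

**(i)** *Each $F_z$ is a filter, and $F_z\cap F_w=F$ for $z\ne w$.* Clearly $F\subseteq F_z$, and $F_z$ is proper because $a_z\notin F$. If $b\in F_z\cap F_w$, then $b\cup(a_z\cap a_w)\in F$, so $b\in F$.

**(ii)** *$X_z$ is $F$-meager.* Above its stem, every node of an $F$-tree has a successor whose last entry is in $a_z$. So for each $m$, the set $\{x:\forall n\ge m\ \,x(n)\notin a_z\}$ is $F$-nowhere dense.

**(iii)** *$X_z$ is not $F_z$-meager.* It contains $(\omega\setminus a_z)^\omega$, which is the branch set of an $F_z$-tree, so (T2) applies.

Now assume (a), fix a real $r$, and take $Z$ and $\prec$ from (G). Put $X=\bigcup_{z\in Z}X_z$. For $x\in X$, let $g(x)$ be the $\prec$-least $z\in Z$ with $x\in X_z$. For $k<\omega$ and $i<2$, put
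$$A_{k,i}=\{x\in X: g(x)(k)=i\}.$$

These are tail sets, because every $X_z$ is one. They are also $\Sigma^1_2(r,h)$. Indeed, the relation "$x\in X_z$" is arithmetical in $h$, and $x\in A_{k,i}$ holds exactly when there are $z$ and $(y_n)$ satisfying (1) such that
$$z(k)=i,\qquad x\in X_z,\qquad \forall n\,(x\in X_{y_n}\rightarrow y_n=z).$$

By (a) and Lemma 2, for each $k$ one of $A_{k,0}$ and $A_{k,1}$ is $F$-meager. Choose $w\in2^\omega$ so that every $A_{k,1-w(k)}$ is $F$-meager. If $x\in X$ lies in none of these sets, then $g(x)=w$. Hence
$$X\subseteq X_w\cup\bigcup_k A_{k,1-w(k)},$$
and $X$ is $F$-meager by (ii).

By (i) and Lemma 1, $X$ is $F_z$-meager for all but countably many $z$. By (iii), it is not $F_z$-meager for any $z\in Z$. So $Z$ is countable, which means that $\omega_1^{L[r]}<\omega_1$. ∎

## 5. Proof of (b)⇒(a)

Let $A=\{x:\varphi(x,r)\}$, where $\varphi$ is $\Sigma^1_2$ and $r$ is chosen so that $F$ is $\Sigma^1_1(r)$. Put $M=L[r]$. Being an $F$-tree is a $\Sigma^1_1(r)$ property, so $P=\mathbb L_F\cap M$ is $\mathbb L_F$ as computed in $M$. By (T1), compatibility of conditions is arithmetical.

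Let $E\in M$ be a maximal antichain of $P$. Its members have distinct stems, so $E$ is coded by a real of $M$. The statement "every $F$-tree is compatible with a member of $E$" is $\Pi^1_1$ in $r$ and that code, so it holds in $V$. Thus $\bigcup_{T\in E}[T]$ is $F$-open and $F$-dense. By (b) there are only countably many such $E$, so the intersection $C$ of these open sets is $F$-comeager.

For $x\in C$, the set $G_x=\{T\in P:x\in[T]\}$ is a filter on $P$ by (T1), and it meets every such $E$. So $G_x$ is $M$-generic, and the union of its stems is $x$. Let $\dot x$ be the name for the union of the stems of the generic filter. Shoenfield absoluteness and the forcing theorem give, for $x\in C$,
$$x\in A\iff M[G_x]\models\varphi(x,r)\iff x\in\bigcup\{[T]:T\in P,\ T\Vdash^M_P\varphi(\dot x,\check r)\}.$$
So $A$ agrees on $C$ with an $F$-open set. By (T3), $A$ is $\mathbb L_F$-measurable. ∎

## 6. Two refinements

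1. **The hard direction does not need analyticity.** Section 4 uses it only through (JT). So (a)⇒(b) holds for every filter with the ordinary Baire property, whatever its complexity.

2. **The equivalence holds one real at a time.** Suppose $F$ is $\Sigma^1_1(r)$ and $h$ is recursive in $r$. Sections 4 and 5 show that all $\Sigma^1_2(r)$ sets are $\mathbb L_F$-measurable if and only if $\omega_1^{L[r]}<\omega_1$. For the cofinite filter, $h$ can be a recursive bijection. In that case, measurability of all lightface $\Sigma^1_2$ sets is equivalent to $\omega_1^L<\omega_1$.
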